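\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks[4]

\begin{document}

\title[Eigenspaces without gaps or independence]{Optimal bounds for eigenspaces without a gap condition or independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
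Sharp bounds for the leading eigenspaces of an empirical covariance operator are known under relative gap conditions. We remove these conditions. For every spectrum, and for ranks up to a constant fraction of the sample size, a reweighted form of principal component analysis attains the Gaussian minimax rate under a single fourth moment assumption. This assumption allows heavy tails and covers all sub-Gaussian distributions, whatever the dependence between the coordinates. Ordinary principal component analysis can be inconsistent in this class, but it attains the same rate when the squared coordinates are weakly correlated, for instance for all log-concave distributions. The proof follows a resolvent inside the spectrum while the observations are added one at a time.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a centered random variable in a real separable Hilbert space $\HH$ with $\E\|X\|^2<\infty$. Write its covariance operator as $\Sigma=\sum_{j\ge1}\lambda_j\,u_j\otimes u_j$, where $\lambda_1\ge\lambda_2\ge\dots>0$, and let $\eta_j=\lambda_j^{-1/2}\langle X,u_j\rangle$ be its Karhunen--Lo\`eve coefficients. Given independent copies $X_1,\dots,X_n$ of $X$, put $\hat\Sigma=n^{-1}\sum_{l\le n}X_l\otimes X_l$. Principal component analysis (PCA) estimates $P=\sum_{i\le k}u_i\otimes u_i$ by the projection $\hat P$ onto the span of $k$ leading eigenvectors of $\hat\Sigma$.

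The Davis--Kahan theorem \cite{DK} controls the Hilbert--Schmidt distance $\|\hat P-P\|_2$ through the single gap $\lambda_k-\lambda_{k+1}$. First-order perturbation theory \cite{DPR,KL} predicts that $\|\hat P-P\|_2^2$ is at most of the usually much smaller order
\[
\Phi=\frac1n\sum_{i\le k}\sum_{j>k}\frac{\lambda_i\lambda_j}{(\lambda_i-\lambda_j)^2}.
\]
Jirak and Wahl \cite{JW20} confirmed this prediction for heavy-tailed and dependent $\eta_j$, provided that the relative rank
\begin{equation}\label{relrank}
\mathbf r=\sum_{i\le k}\frac{\lambda_i}{\lambda_i-\lambda_{k+1}}+\sum_{j>k}\frac{\lambda_j}{\lambda_k-\lambda_j}
\end{equation}
is small compared with $\sqrt n$. This forces $k\ll\sqrt n$. It also excludes a single spike above a flat spectrum of dimension larger than $\sqrt n$, and it fails as soon as $\lambda_k$ and $\lambda_{k+1}$ nearly coincide.

In the other direction, Wahl \cite{W21} proved a lower bound for Gaussian data that needs no condition on the spectrum. Up to a constant it equals
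\begin{equation}\label{Psi}
\Psi=\min_{0\le a\le k\le b}\big(b-a+\Phi_{a,b}\big),\qquad
\Phi_{a,b}=\frac1n\sum_{i\le a}\sum_{j>b}\frac{\lambda_i\lambda_j}{(\lambda_i-\lambda_j)^2}.
\end{equation}
In words, one gives up the $b-a$ directions closest to the cut and pays the first-order price for the others. In particular $\Psi\le\Phi$. Two questions arise. Is $\Psi$ attainable for every spectrum? If so, is it still attainable when the $\eta_j$ are neither Gaussian nor independent?

We answer both questions positively. For PCA itself, the quantity that has to be $O(\sqrt n)$ turns out to be the standard deviation of one quadratic form in $X$, for which $\mathbf r$ is only a worst-case bound. If the $\eta_j^2$ are weakly correlated, then PCA attains $\Psi$ with no gap condition. For general dependence PCA may fail. We show that the fluctuation of this quadratic form can then be cancelled by weighting the observations, and that the weights can be estimated accurately enough to attain $\Psi$ again. No logarithmic factors are lost.

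Section \ref{SecMain} states these results and derives them from a general bound for weighted covariance operators. Section \ref{SecAppl} determines the minimax rate, treats examples, and compares with earlier work. The general bound is proved in Section \ref{SecProof}, and two auxiliary propositions are proved in Section \ref{SecProp}.

\subsection{Further notation}
We assume that the $u_j$ span $\HH$ and that $1\le k<p=\dim\HH\le\infty$. In \eqref{Psi}, $b$ is finite and at most $p$. The operator norm is $\|\cdot\|_\infty$. For a positive compact operator $H$, $\Pi_k(H)$ is the projection onto the span of $k$ leading eigenvectors, with ties broken in any measurable way. For a Hilbert--Schmidt operator $A$ we put $A\eta=\sum_j\eta_jAu_j$. We write
\[
r(x,y)=\frac{xy}{(x-y)^2},\qquad r(x)=r(x,1),
\]
with $r(x,x)=\infty$. For $x>y$, $r(x,y)$ is a decreasing function of $x/y$. It is at least $y/x$, and it is at most $4y/x$ if $x\ge2y$. The letters $c,C$ denote positive constants that may change from line to line and depend only on the constants $K$ and $L$ below.

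\section{Main results}\label{SecMain}
\subsection{Sharp bounds for every spectrum}
Throughout the paper we assume that, for some $K\ge2$ and all Hilbert--Schmidt operators $A$,
\begin{equation}\label{T}
\E\big(\|A\eta\|^2-K\|A\|_2^2\big)_+^2\le K^2\|A^*A\|_2^2 .
\end{equation}
This condition limits how far a quadratic form can exceed $K$ times its mean. It does not require concentration around the mean. It implies
\begin{equation}\label{four}
\E\|A\eta\|^4\le4K^2\|A\|_2^4,
\end{equation}
also for complex $A$. By \cite{HKZ}, \eqref{T} holds with $K=K(\sigma)$ whenever $X$ is sub-Gaussian, that is, $\E e^{\langle v,X\rangle}\le e^{\sigma^2\langle v,\Sigma v\rangle/2}$ for all $v\in\HH$.

Our first theorem concerns ordinary PCA.

\begin{thm}\label{ThmPCA}
Suppose that, in addition to \eqref{T},
\begin{equation}\label{V}
\Var\Big(\sum_jb_j\eta_j^2\Big)\le K^2\sum_jb_j^2\qquad\text{for all summable real }(b_j).
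\end{equation}
Then, for all $k\le cn$ and $1\le t\le n$,
\[
\P\big(\|\hat P-P\|_2^2>Ct^2\Psi\big)\le C/t.
\]
\end{thm}

\begin{remark}
Both assumptions follow from $\Var\langle B\eta,\eta\rangle\le K^2\|B\|_2^2$ for all finite symmetric matrices $B$. This inequality holds if the $\eta_j$ are independent with uniformly bounded fourth moments. By Letwin \cite[Theorem 1.2]{Let}, it holds with $K^2=8$ for every log-concave $X$.
\end{remark}

Without \eqref{V}, Theorem \ref{ThmPCA} is false even for sub-Gaussian $X$; see Section \ref{SecRel}. We therefore weight the observations. The weights are computed from a second independent sample $Y_1,\dots,Y_n$ of copies of $X$.

\begin{definition}
Let $\omega\in\mathbb C\setminus\{0\}$ and $\mathbf G=(\langle Y_l,Y_m\rangle/n)_{l,m\le n}$. A vector $v\in\mathbb C^n$ is \emph{balanced} if $N=(\diag(v)-\mathbf G/\omega)^{-1}$ exists and
\[
\sum_l|N_{ll}-1|^2<\frac1{100},\qquad\sum_{l\ne m}|N_{lm}|^4<\frac1{16}.
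\]
With a balanced vector we associate the quadratic form
\[
\hat q(x)=-\frac{\|x\|^2}{n\omega}-\frac1{(n\omega)^2}\sum_{l,m}N_{lm}\langle x,Y_l\rangle\langle x,Y_m\rangle .
\]
\end{definition}

The balanced vectors form an open set. We take the first one in a fixed dense sequence, and put $\hat q=0$ if there is none. Let $\hat f$ be $\Re\hat q$ truncated to $[-1/4,1/4]$, and define
\[
\tilde P=\Pi_k\Big(\frac1n\sum_{l=1}^n\frac{X_l\otimes X_l}{1-\hat f(X_l)}\Big).
\]

\begin{thm}\label{ThmW}
Assume only \eqref{T}, and let $1\le t\le n$. There is an $\omega$, depending only on $(\lambda_j)$, $k$, $n$ and $t$, such that
\[
\P\big(\|\tilde P-P\|_2^2>Ct^2\Psi\big)\le C\Big(\frac1t+\frac kn\Big).
\]
\end{thm}

\begin{remark}
The tuning parameter $\omega$ uses the eigenvalues, which are also known in the lower bound of \cite{W21}. We do not treat a data-driven choice of $\omega$ or the cost of finding a balanced vector. Note also that \eqref{T} involves all directions, so it does not follow from the coordinatewise moment assumption of \cite{JW20}.
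\end{remark}

\subsection{A general perturbation bound}
Let $f$ be a random variable with $|f|\le1/2$, defined jointly with $X$, and let $(X_l,f_l)$ be independent copies of $(X,f)$. For $\omega\ne0$ outside the spectrum of $\Sigma$, put
\[
\hat\Sigma_f=\frac1n\sum_{l=1}^n\frac{X_l\otimes X_l}{1-f_l},\qquad
q_\omega=\frac1n\sum_j\nu_j\eta_j^2,\qquad\nu_j=\frac{\lambda_j}{\lambda_j-\omega}.
\]
By the Sherman--Morrison formula, an observation of weight $w$ enters the resolvent of $\Sigma$ at $\omega$ with the factor $w/(1+wq_\omega)$. This factor equals one if $w=1/(1-q_\omega)$. That is the reason for the second condition in \eqref{gen}.

\begin{thm}\label{ThmGen}
Let $k\le cn$, $1\le t\le n$ and $\lambda_k>\mu>\lambda_{k+1}$. Suppose that
\begin{equation}\label{gen}
\sum_jr(\lambda_j,\mu)\le\frac nt,\qquad\|f-q_\mu\|_{L^2}\le\frac L{\sqrt n}.
\end{equation}
Let $h_1\ge h_2\ge\dots$ be the eigenvalues of $\hat\Sigma_f$. Then, with probability at least $1-C/t$,
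\[
h_k>\mu>h_{k+1},\qquad\sum_jr(h_j,\mu)\le\frac{Cn}t,\qquad\|\Pi_k(\hat\Sigma_f)-P\|_2^2\le t^2\Phi .
\]
\end{thm}

The next proposition removes the first condition in \eqref{gen} by moving $\mu$ into the complex plane. The one after it shows that $q_\omega$ can be estimated at the parametric rate.

\begin{proposition}\label{PropGap}
Let $k\le cn$, $1\le t\le n$ and $t^2\Psi<\min(k,p-k)$. There is an $\omega$, depending only on $(\lambda_j)$, $k$, $n$ and $t$, with the following two properties. First,
\begin{equation}\label{nu}
\sum_j\big(|\nu_j|+|\nu_j|^2\big)\le C(k+n/t).
\end{equation}
Second, if $|f|\le1/4$ and $\|f-\Re q_\omega\|_{L^2}\le L/\sqrt n$, then
\[
\P\big(\|\Pi_k(\hat\Sigma_f)-P\|_2^2>Ct^2\Psi\big)\le C/t.
\]
\end{proposition}

\begin{proposition}\label{PropEst}
Let $n\ge4$, let $\omega\ne0$ lie outside the spectrum of $\Sigma$, and put $\theta=n^{-1}\sum_j|\nu_j|^2$. With probability at least $1-C\theta$ over $Y_1,\dots,Y_n$, a balanced vector exists, and every balanced vector gives $\|\hat q(X)-q_\omega\|_{L^2}\le C/\sqrt n$. Here the norm is taken with respect to $X$ only.
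\end{proposition}

\begin{proof}[Proof of Theorems \ref{ThmPCA} and \ref{ThmW}]
We may assume that $t$ and $n/k$ exceed a large constant. Two projections of rank $k$ have squared distance at most $2\min(k,p-k)$, so we may also assume $t^2\Psi<\min(k,p-k)$. Take $\omega$ from Proposition \ref{PropGap}. By \eqref{nu}, $K\sum_j|\nu_j|\le n/4$ and $\sum_j|\nu_j|^2\le n$.

For Theorem \ref{ThmPCA}, take the constant $f=\E\Re q_\omega$. Then $\hat\Sigma_f$ is a multiple of $\hat\Sigma$, and \eqref{V} gives $\|f-\Re q_\omega\|_{L^2}\le K/\sqrt n$.

For Theorem \ref{ThmW}, condition on a sample $Y_1,\dots,Y_n$ in the event of Proposition \ref{PropEst} and take $f=\hat f(X)$. By \eqref{T} with $A=\diag(|\nu_j|^{1/2})$,
\[
\|f-\Re q_\omega\|_{L^2}\le\|\hat q(X)-q_\omega\|_{L^2}+\|(|q_\omega|-1/4)_+\|_{L^2}\le C/\sqrt n.
\]
In both cases Proposition \ref{PropGap} gives the claim.
\end{proof}

\section{Applications}\label{SecAppl}
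\subsection{The minimax rate}
Fix $\lambda_1\ge\dots\ge\lambda_p>0$ with $p<\infty$. Let $\mathcal D$ be the class of centered distributions on $\mathbb R^p$ that satisfy \eqref{T} and whose covariance matrix has these eigenvalues. Let $\delta_*$ be the infimum of all $\delta$ for which some estimator of $P$, based on $2n$ observations, has squared error at most $\delta$ with probability at least $3/4$ under every distribution in $\mathcal D$.

\begin{corollary}\label{CorMM}
If $k\le cn$ and $\lambda_{k+1}\ge\lambda_k/n$, then $c\Psi\le\delta_*\le C\Psi$. The lower bound already holds for the Gaussian members of $\mathcal D$.
\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{ThmW}. For the lower bound we use the following result of Wahl \cite[Section 4.1]{W21}. For $n'$ Gaussian observations with the given spectrum, the maximal expected squared error of any matrix-valued estimator is at least $\frac13\max\sum_{i\le k<j}x_{ij}$. The maximum is over all $0\le x_{ij}\le2r(\lambda_i,\lambda_j)/n'$ whose row and column sums are at most one.

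With capacities $r(\lambda_i,\lambda_j)/n$, this maximum equals $\Psi$ by the max-flow min-cut theorem. Indeed, by monotonicity, a minimal cut removes the rows and columns closest to $k$. So for $n'\ge n$ the maximal risk is at least $n\Psi/(3n')$.

It remains to pass from expectation to probability. Among $2s-1$ matrices, call one a median if it minimizes the radius of the smallest ball around it that contains $s$ of them. If $s$ of the matrices lie within $\epsilon$ of $P$, then a median lies within $3\epsilon$ of $P$. Let $\bar P$ be a median of nine independent copies of $\hat P$, and put $W=\|\bar P-P\|_2/\sqrt\Psi$. Theorem \ref{ThmPCA} gives $\P(W>Ct)\le Ct^{-5}$ for $1\le t\le n$. Moreover $W\le Cn^{3/2}$, because $\Psi\ge\min(1,\Phi)\ge n^{-2}$. Hence $\E W^3\le C$.

Suppose that $\delta_*<\epsilon\Psi$. Take a median of $2s-1$ independent copies of a corresponding estimator, and project it onto the ball of radius $s^2\sqrt\Psi$ around $\bar P$. By Hoeffding's inequality, and distinguishing whether $W\le s^2$, the risk of the result is at most $(9\epsilon+4s^4e^{-s/8}+C/s^2)\Psi$. It uses at most $13sn$ observations, so its maximal risk is at least $\Psi/(39s)$. Choosing $s$ large gives $\epsilon\ge c$.
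\end{proof}

\begin{corollary}\label{CorDecay}
Let $\alpha>0$ and $k\le n$. Up to constants depending on $\alpha$,
\[
\Psi\asymp\frac{k^2}n\log\Big(e\min\Big(k,\frac nk\Big)\Big)\quad\text{if }\lambda_j=j^{-1-\alpha},\qquad
\Psi\asymp\frac1n\quad\text{if }\lambda_j=e^{-\alpha j}.
\]
\end{corollary}

\begin{proof}
In the first case, $r(\lambda_i,\lambda_j)$ has order $i^2/(j-i)^2$ for $i<j\le4i$ and order $(i/j)^{1+\alpha}$ for $j>4i$. Hence $n\Phi_{a,b}\asymp k^2\log(ek/(b-a+1))$ whenever $b-a\le k/2$. The other pairs $(a,b)$ cost at least $k/2$, and $(0,k)$ costs $k$. Optimizing leads to $b-a$ of order $\lfloor k^2/n\rfloor$. In the second case $\Phi\asymp1/n$, and $\min(1,\Phi)\le\Psi\le\Phi$.
\end{proof}

For these two spectra, the condition of \cite{JW20} requires $k\log k\lesssim\sqrt n$ and $k\lesssim\sqrt n$, respectively. For sub-Gaussian data, the weighted perturbation arguments of \cite{RW,W19,JW24} work under the weaker condition $\mathbf r\lambda_k/(\lambda_k-\lambda_{k+1})\lesssim n$. This reaches $k\le cn$ for exponential decay, but only $k^2\log k\lesssim n$ for polynomial decay. The minimax rate for two groups of eigenvalues goes back to \cite{CMW}. Rei\ss{} and Wahl \cite{RW} combine trivial and first-order bounds for the excess risk, in the spirit of \eqref{Psi}.

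Our proof draws on two earlier ideas. Controlling a resolvent through rank-one updates is the barrier method of \cite{BSS,SV}, and interpolating from $\Sigma$ to $\hat\Sigma$ by a martingale is used in \cite{CM}. In those works the spectral parameter lies to one side of the spectrum. Here it lies between eigenvalues, and the eigenspace has to be followed as well. The bias caused by heterogeneous noise is studied in signal-plus-noise models in \cite{ZCW,LWW}, and \cite{ZCW} corrects it by changing the diagonal of a Gram matrix. Prescribing the diagonal of an inverse matrix resembles the adaptive TAP equations of \cite{OW}.

\subsection{What replaces the relative rank}\label{SecRel}
Taking the constant $f=\E q_\mu$ in Theorem \ref{ThmGen} gives a bound for ordinary PCA without \eqref{V}. This choice is permitted, since $|\E q_\mu|\le k/n+1/t$.

\begin{corollary}\label{CorSD}
Let $k\le cn$, $1\le t\le n$ and $\lambda_k>\mu>\lambda_{k+1}$. If
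\begin{equation}\label{sd}
\sum_j\frac{\lambda_j\mu}{(\lambda_j-\mu)^2}\le\frac nt,\qquad
\Var\Big(\sum_j\frac{\lambda_j}{\lambda_j-\mu}\eta_j^2\Big)\le n,
\end{equation}
then $\P(\|\hat P-P\|_2^2>t^2\Phi)\le C/t$.
\end{corollary}

For $\mu=(\lambda_k+\lambda_{k+1})/2$, both left-hand sides in \eqref{sd} are at most $C\mathbf r^2$, with $\mathbf r$ from \eqref{relrank}. So \eqref{sd} is implied by a relative rank condition. The following example shows that the order $n$ in the variance condition is sharp, and that weights are needed in Theorem \ref{ThmW}. A related obstruction appears in \cite{JW23}.

Let $k=1$, $\sqrt n\ll d\ll n$ and $\delta=d/(4n)$. Let $\xi$ be uniform on $\{0,1\}$ and let the $\varepsilon_j$ be random signs, all independent. Put
\[
X=\sqrt{2+2\delta}\,\xi\varepsilon_1u_1+(1-\xi)\Big(\sqrt2\,\varepsilon_2u_2+\sum_{j=3}^{d+2}\varepsilon_ju_j\Big).
\]
Then $X$ is sub-Gaussian with $\sigma^2=2$, and the eigenvalues are $1+\delta,1,\frac12,\dots,\frac12$. Thus $\Phi=O(n/d^2+d/n)\to0$. For $\mu=1+\delta/2$, the first sum in \eqref{sd} is $o(n)$, and the variance has order $d^2$. The vector $u_1$ is an eigenvector of $\hat\Sigma$ with eigenvalue $1+(1+o_\P(1))\delta$. Chebyshev's inequality gives $\|\hat\Sigma u_2\|^2=1+(1+o_\P(1))d/n$, so $\|\hat\Sigma\|_\infty\ge1+(2+o_\P(1))\delta$. Hence $\hat Pu_1=0$ with probability tending to one.

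\section{Proof of the general bound}\label{SecProof}
By scaling we take $\mu=1$. We may assume that $t$, and hence $n$, exceeds a large constant. Until the last paragraph of this section, $p$ is finite.

For a symmetric matrix $H$ we write $h_1\ge\dots\ge h_p$ for its eigenvalues and $e_1,\dots,e_p$ for orthonormal eigenvectors. We call $H$ \emph{separated} if $h_k>1>h_{k+1}$, and then put $Q=\Pi_k(H)$. In this section, $a$ ranges over $\{1,\dots,k\}$, $b$ over $\{k+1,\dots,p\}$, and $d$ over all indices.

\subsection{Separation of eigenvalues}
We first study a single rank-one update. The bound \eqref{rk1} is a one-sided analogue, for rank one, of \cite[Theorem 3]{JW20}.

\begin{lemma}\label{LemRk}
Let $H$ be separated, and let $y=\sum_dy_de_d$ satisfy $\sum_by_b^2/(1-h_b)\le1/2$. Then $\tilde H=H+y\otimes y$ is separated, and $\tilde Q=\Pi_k(\tilde H)$ satisfies
\begin{align}
\|\tilde Q-Q\|_2^2&\le8\sum_{a,b}\frac{y_a^2y_b^2}{(h_a-h_b)^2},\label{rk1}\\
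\langle e_a,\tilde Qe_b\rangle&=\frac{y_ay_b}{h_a-h_b}\Big(\frac1{1+\langle y,(H-1)^{-1}y\rangle}-\alpha_a+\alpha_b\Big),\label{rk2}
\end{align}
with numbers $\alpha_d\ge0$ such that
\[
\frac{\alpha_a}{h_a-1}\le\sum_b\frac{4y_b^2}{(1-h_b)(h_a-h_b)},\qquad
\frac{\alpha_b}{1-h_b}\le\sum_a\frac{4y_a^2}{(h_a-1)(h_a-h_b)}.
\]
\end{lemma}

\begin{proof}
Put $A(z)=\sum_by_b^2/(z-h_b)$ and $B(z)=\sum_ay_a^2/(h_a-z)$, so that $\langle y,(H-z)^{-1}y\rangle=B-A$. For $0\le s\le1$ we have $1+s(B(1)-A(1))>0$. Hence $H+sy\otimes y-1$ is invertible for these $s$, and $\tilde H$ is separated.

Define $\tilde h_d,\tilde e_d,\tilde y_d,\tilde A,\tilde B$ in the same way from $\tilde H$ and $y$. The Sherman--Morrison formula gives
\begin{equation}\label{SM}
(\tilde B-\tilde A)(1+B-A)=B-A.
\end{equation}
Expand $B\tilde A$ and $A\tilde B$ in partial fractions, and separate the poles below $1$ from those above $1$. This yields
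\begin{align*}
A-\tilde A+A\tilde A&=\sum_b\frac{\tilde y_b^2B(\tilde h_b)}{z-\tilde h_b}+\sum_b\frac{y_b^2\tilde B(h_b)}{z-h_b},\\
B\tilde B+\sum_a\frac{\tilde y_a^2(1-A(\tilde h_a))}{\tilde h_a-z}&=\sum_a\frac{y_a^2(1+\tilde A(h_a))}{h_a-z}.
\end{align*}
On $[1,\infty)$ we have $A\le1/2$, and the right-hand side of the first identity is nonnegative and nonincreasing. So $\tilde A\le1$ there, and $|\tilde A'|(1-A)\le|A'|(1+\tilde A)$. Hence $|\tilde A'|\le4|A'|$ on $[1,\infty)$. Differentiating the second identity on $(-\infty,1]$, where $B\tilde B$ is nondecreasing, gives $0\le\tilde B'\le4B'$.

For all $d,d'$ we have $(\tilde h_{d'}-h_d)\langle e_d,\tilde e_{d'}\rangle=y_d\tilde y_{d'}$. Therefore
\[
\|\tilde Q-Q\|_2^2=2\sum_{a,b}\langle e_a,\tilde e_b\rangle^2=2\sum_ay_a^2|\tilde A'(h_a)|,
\]
which proves \eqref{rk1}. The same relation gives $\langle y,\tilde Qe_b\rangle=y_b\tilde B(h_b)$ and $\langle y,\tilde Qe_a\rangle=y_a(1+\tilde A(h_a))$. Since $\tilde Q$ commutes with $H+y\otimes y$, we get
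\[
(h_a-h_b)\langle e_a,\tilde Qe_b\rangle=y_ay_b\big(1+\tilde A(h_a)-\tilde B(h_b)\big).
\]
By \eqref{SM}, $1+\tilde A-\tilde B=1/(1+B-A)$. So \eqref{rk2} holds with $\alpha_a=\tilde A(1)-\tilde A(h_a)$ and $\alpha_b=\tilde B(1)-\tilde B(h_b)$. Integrating the two derivative bounds gives the estimates for $\alpha_a$ and $\alpha_b$.
\end{proof}

\subsection{Admissible matrices}
Put $r_j=r(\lambda_j)$, $\Lambda=\sum_{j>k}\lambda_j$ and $\gamma=\min(1,\Lambda/k)$. Then
\begin{equation}\label{far}
\sum_{i\le k}\lambda_i^{-1}+\Lambda\le\sum_jr_j\le\frac nt,\qquad
\Lambda\sum_{i\le k}\lambda_i^{-1}\le n\Phi .
\end{equation}
For separated $H$ define
\begin{gather*}
G=(H-1)^{-1},\qquad M=\Sigma^{1/2}G\Sigma^{1/2},\qquad q^H=\langle X,GX\rangle/n,\\
\sigma_d=\langle e_d,\Sigma e_d\rangle,\qquad\Phi(H)=\frac1n\sum_{a,b}\frac{\sigma_a\sigma_b}{(h_a-h_b)^2}.
\end{gather*}
We write $G_0=(\Sigma-1)^{-1}$, and note that $q^\Sigma=q_\mu$. A separated $H\ge0$ is \emph{admissible} if
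\begin{align}
\Sigma&\le12(H+\gamma),&\tr((I-P)H)&\le5\Lambda,\label{ad1}\\
\|G-G_0\|_2^2&\le n/t,&\|q^H-q^\Sigma\|_{L^2}^2&\le t/n.\label{ad2}
\end{align}
The admissible matrices form a closed set that contains $\Sigma$.

\begin{lemma}\label{LemAd}
Let $H$ be admissible. Then
\begin{equation}\label{size}
\sum_dr(h_d)+\tr(\Sigma G^2)+\|M\|_\infty^2\le Cn/t,\qquad\|M\|_2^2\le Cn.
\end{equation}
Moreover, with $\rho_j=r_j+\|(G-G_0)u_j\|^2$ and $\mathcal J=\{i\le k:\lambda_i\le72\}$,
\begin{equation}\label{PhiH}
\Phi(H)\le C\Phi+\frac Ct\|Q-P\|_2^2+\frac Cn\sum_{i\in\mathcal J}\sum_{j>k}\min(\rho_i,\rho_j).
\end{equation}
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{basic}
\sigma_d\le12(h_d+1),\qquad\lambda_a\le24h_a,\qquad\sum_bh_b\le5\Lambda,\qquad\sum_b\sigma_b\le73\Lambda.
\end{equation}
The first three inequalities follow from \eqref{ad1} and the variational principles for eigenvalues. For the last, the matrix $(I-Q)P\Sigma(I-Q)$ has rank at most $k$ and is dominated by $12(I-Q)(H+\gamma)$. Its trace is therefore at most $12(5\Lambda+k\gamma)\le72\Lambda$. The part $(I-P)\Sigma$ contributes at most $\Lambda$.

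Call $d$ \emph{local} if $1/2\le h_d\le2$, and put $\pi_{jd}=\langle u_j,e_d\rangle^2$. Then
\begin{equation}\label{row}
\sum_{d\text{ local}}\frac{\pi_{jd}}{(h_d-1)^2}\le\min\big(\|Gu_j\|^2,\,4\|(I+G)u_j\|^2\big)\le8\rho_j.
\end{equation}
Here we used that $\|G_0u_j\|^2\le r_j$ for $j\le k$ and $\|(I+G_0)u_j\|^2\le r_j$ for $j>k$. Summing over $j$ gives
\begin{equation}\label{loc}
\sum_{d\text{ local}}(h_d-1)^{-2}\le16n/t.
\end{equation}
This controls the local terms of $\sum_dr(h_d)$ and of $\tr(\Sigma G^2)=\sum_d\sigma_d/(h_d-1)^2$. The other terms are controlled by \eqref{basic} and \eqref{far}. Since $\Sigma\le12(H+1)$, we also have
\[
\|M\|_\infty\le12\max_d\frac{h_d+1}{|h_d-1|},\qquad
\|M\|_2^2\le12\sum_d\frac{\sigma_d(h_d+1)}{(h_d-1)^2}\le C\tr(\Sigma G^2)+Ck.
\]
This proves \eqref{size}.

We turn to $\Phi(H)$. If $a$ or $b$ is not local, then $h_a\ge2h_b$, and so $\sigma_a\sigma_b/(h_a-h_b)^2\le C\sigma_b/\lambda_a$. By \eqref{basic} and \eqref{far}, these pairs contribute at most $C\Phi$.

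Now let $a$ and $b$ be local, so that $\sigma_a,\sigma_b\le36$. Put $\ell_a=\|(I-P)e_a\|^2$ and $\ell_b=\|Pe_b\|^2$. From $\sigma_a\le36$ we get $\sum_{i:\lambda_i>72}\pi_{ia}\le1/2$. Hence
\[
\frac12\le\ell_a+\sum_{i\in\mathcal J}\pi_{ia}\le\ell_a+\ell_b+\sum_{i\in\mathcal J}\sum_{j>k}\pi_{ia}\pi_{jb}.
\]
Divide by $(h_a-h_b)^2$, which exceeds both $(h_a-1)^2$ and $(1-h_b)^2$, and sum over the local pairs. Since $\sum_d\ell_d=\|Q-P\|_2^2$, the terms $\ell_a+\ell_b$ give at most $16(n/t)\|Q-P\|_2^2$ by \eqref{loc}. By \eqref{row} and $\sum_d\pi_{jd}=1$, each pair $(i,j)$ gives at most $8\min(\rho_i,\rho_j)$.
\end{proof}

Condition \eqref{ad1} will come from the following small-ball estimate, in the manner of \cite{KM}.

\begin{lemma}\label{LemLow}
Let $n_0=\lceil n/4\rceil$. With probability at least $1-C/n$,
\[
\Sigma\le8\Big(\frac1n\sum_{l\le n_0}X_l\otimes X_l+\gamma\Big),\qquad\tr((I-P)\hat\Sigma)\le2\Lambda .
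\]
\end{lemma}

\begin{proof}
The second inequality follows from \eqref{four} and Chebyshev's inequality. It suffices to test the first on $\mathcal V=\{v:\langle v,\Sigma v\rangle=1,\ \gamma\|v\|^2\le1\}$. The function $\phi(x)=\min(x^2,4K^2)$ is $4K$-Lipschitz and at least $x^2-x^4/(16K^2)$. So $\E\phi(\langle X,v\rangle)\ge3/4$ on $\mathcal V$. By symmetrization and contraction,
\[
\E\sup_{v\in\mathcal V}\Big(\E\phi(\langle X,v\rangle)-\frac1{n_0}\sum_{l\le n_0}\phi(\langle X_l,v\rangle)\Big)
\le8K\Big(\frac2{n_0}\sum_j\frac{\lambda_j}{\lambda_j+\gamma}\Big)^{1/2}.
\]
The last sum is at most $k+\Lambda/\gamma\le2k+n/t$, so the right-hand side is at most $1/8$. By the bounded differences inequality, the supremum is at most $1/4$ with probability at least $1-e^{-cn}$. On this event $n^{-1}\sum_{l\le n_0}\langle X_l,v\rangle^2\ge1/8$ on $\mathcal V$.
\end{proof}

\subsection{Key martingale estimates}
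Extend $(X_l,f_l)$ to an infinite i.i.d.\ sequence, and put $w_l=1/(1-f_l)\in[2/3,2]$. Let $T_1<T_2<\dots$ be the points of an independent Poisson process of rate $n$. Put $s_0=1-n^{-1/2}$ and $\iota_s=\mathbf 1\{s\le\max(s_0,T_n)\}$, which is a predictable process. We interpolate by
\[
H_s=(1-s)\Sigma+\frac1n\sum_{T_l\le s}\iota_{T_l}w_lX_l\otimes X_l,\qquad0\le s\le1.
\]
The event $\mathcal C=\{T_{n_0}\le1/2,\ s_0<T_n\le1\}$ is independent of the data, and $H_1=\hat\Sigma_f$ on $\mathcal C$. By the central limit theorem, $\P(\mathcal C)\ge1/4$.

For admissible $H$ and a fresh pair $(X,f)$ with weight $w$, put $x_d=\langle X,e_d\rangle$ and
\[
\chi=\mathbf 1\Big\{\sum_b\frac{x_b^2}{1-h_b}\le\frac n4\Big\},\qquad
\beta=\frac{\chi w}{1+wq^H}=\frac\chi{1-f+q^H}.
\]
If $\chi=1$, then Lemma \ref{LemRk} applies to $y=(w/n)^{1/2}X$. In particular $0\le\beta\le4$. The sum in the definition of $\chi$ equals $\langle B\eta,\eta\rangle$ with $B=\Sigma^{1/2}(I-Q)|G|\Sigma^{1/2}$. We have $\tr B\le\tr(\Sigma G^2)$. Since $(I-Q)\Sigma(I-Q)\le24$, we also have $\|B\|_2^2\le24\tr(\Sigma G^2)$. As $t$ is large, \eqref{T} and \eqref{size} give
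\begin{equation}\label{bad}
\P(\chi=0)\le C/(nt).
\end{equation}

Call a jump of $H_s$ \emph{bad} if it has $\chi=0$ relative to $H_{s-}$. Let $\tau$ be the infimum of the times at which $H_s$ is not admissible or a bad jump occurs, with $\tau=1$ if there is no such time. Let $\bar H_s$ be $H_{s\wedge\tau}$, except that a bad jump at $\tau$ is omitted. By Lemma \ref{LemRk}, $\bar H_s$ is always separated.

\begin{lemma}\label{LemKey}
For every $s\in[0,1]$ and every $j$, the matrix $H=\bar H_s$ satisfies
\begin{align*}
\E\|q^H-q^\Sigma\|_{L^2}^2&\le C/n,&\E\|(G-G_0)u_j\|^2&\le Cr_j,\\
\E\|G-G_0\|_2^2&\le Cn/t^2,&\E\|Q-P\|_2^2&\le Ct\Phi .
\end{align*}
\end{lemma}

\begin{proof}
Let $F$ be a smooth function of separated matrices with values in a Euclidean space. Put $\delta F=\chi\,(F(H+wX\otimes X/n)-F(H))$ and
\[
\A_sF=\iota_sn\,\E\,\delta F-DF(H)[\Sigma],\qquad\Gamma F=n\,\E\|\delta F\|^2,
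\]
where the expectations are over $(X,f)$. For the functions used below, $F$, $\A_sF$ and $\Gamma F$ are bounded on the admissible set. Dynkin's formula gives
\[
\E\|F(\bar H_s)\|^2=\|F(\Sigma)\|^2+\E\int_0^{s\wedge\tau}\big(2\langle F,\A_uF\rangle+\iota_u\Gamma F\big)(H_u)\,du.
\]
Let $\kappa_s=1$ for $s\le s_0$ and $\kappa_s=\sqrt n$ for $s>s_0$, so that $\int_0^1\kappa_s\,ds\le2$. Suppose that, on the admissible set,
\begin{equation}\label{drift}
2\langle F,\A_sF\rangle+\Gamma F\le C\kappa_s(\|F\|^2+W)
\end{equation}
for a function $W\ge0$. Then Gronwall's inequality gives
\begin{equation}\label{Gr}
\sup_s\E\|F(\bar H_s)\|^2\le C\|F(\Sigma)\|^2+C\sup_s\E[W(H_s);s<\tau].
\end{equation}
We apply this four times, using \eqref{four} and \eqref{size} without further mention.

For admissible $H$ put $\epsilon=1+\sqrt n\|q^H-q^\Sigma\|_{L^2}$, so that $\epsilon\le2\sqrt t$. If $\chi=1$, then $\beta-1=\beta(f-q^H)$. So \eqref{gen} and \eqref{bad} give $\|\beta-1\|_{L^2}\le C\epsilon/\sqrt n$. Since $\iota_s=1$ for $s\le s_0$, the matrix $\Delta=\E[(\iota_s\beta-1)\,\eta\otimes\eta]$ satisfies
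\[
\|\Delta\|_\infty\le C\kappa_s\epsilon/\sqrt n.
\]
By the Sherman--Morrison formula,
\[
\delta G=-\frac\beta n\,GX\otimes GX,\qquad\A_sG=-G\Sigma^{1/2}\Delta\Sigma^{1/2}G.
\]

\emph{Step 1.} Take $F=\sqrt n(q^H-q^\Sigma)$, viewed as an $L^2$-function of an independent copy $\eta'$ of $\eta$. Then
\[
\|\A_sF\|\le\frac C{\sqrt n}\|\Delta\|_\infty\|M\|_2^2\le C\kappa_s(1+\|F\|),\qquad
\Gamma F\le\frac C{n^2}\E\langle\eta,M\eta'\rangle^4\le C.
\]
So \eqref{drift} holds with $W=1$. This proves the first claim, which says that $\E\epsilon^2\le C$.

\emph{Step 2.} Take $F=F_j=\Sigma^{1/2}Gu_j$. Then $\A_sF=-M\Delta F$ with $\|M\|_\infty\|\Delta\|_\infty\le C\kappa_s$, and
\[
\Gamma F\le\frac Cn\E\big[\|M\eta\|^2\langle\eta,F\rangle^2\big]\le C\|F\|^2.
\]
So \eqref{drift} holds with $W=0$. Since $\|F_j(\Sigma)\|^2=r_j$, we get $\E\|F_j(\bar H_s)\|^2\le Cr_j$.

\emph{Step 3.} Take $F=(G-G_0)u_j$. Since $\|G\Sigma^{1/2}\|_2^2\le Cn/t$,
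\[
\|\A_sF\|\le C\kappa_s\epsilon\,t^{-1/2}\|F_j\|,\qquad\Gamma F\le C\|F_j\|^2/t.
\]
So \eqref{drift} holds with $W=\epsilon^2\|F_j\|^2/t\le4\|F_j\|^2$, and Step 2 gives the second claim. If we instead sum \eqref{drift} over $j$, we obtain \eqref{drift} for $G-G_0$ with $W=\epsilon^2\tr(\Sigma G^2)/t\le C\epsilon^2n/t^2$. Step 1 then gives the third claim.

\emph{Step 4.} Take $F=Q-P$. By \eqref{rk1}, $\Gamma F\le C\Phi(H)$. We split $\A_sF$ into blocks with respect to $Q$. The derivative $DQ[\Sigma]$ is off-diagonal, with entries $\E[x_ax_b]/(h_a-h_b)$. The two diagonal blocks of $\delta F$ are semidefinite, and their trace norms add up to $\|\delta F\|_2^2$. As $\|F\|_\infty\le1$, the diagonal blocks contribute at most $\Gamma F$ to $\langle F,\A_sF\rangle$.

By \eqref{rk2}, the off-diagonal entries of $\A_sF$ are
\begin{equation}\label{off}
\frac{\langle\Sigma^{1/2}e_a,\Delta\Sigma^{1/2}e_b\rangle}{h_a-h_b}
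-\iota_s\frac{\E[\chi w\alpha_ax_ax_b]}{h_a-h_b}
+\iota_s\frac{\E[\chi w\alpha_bx_ax_b]}{h_a-h_b}.
\end{equation}
The squares of the first terms sum to at most $\|\Delta\|_\infty^2n\Phi(H)\le C\kappa_s^2t\Phi(H)$. For the other terms, Lemma \ref{LemRk}, the Cauchy--Schwarz inequality and $\tr(\Sigma G^2)\le Cn/t$ give
\[
\frac{\E[\chi\alpha_a^2]}{(h_a-1)^2}\le\frac C{nt}\sum_b\frac{\sigma_b}{(h_a-h_b)^2},\qquad
\frac{\E[\chi\alpha_b^2]}{(1-h_b)^2}\le\frac C{nt}\sum_a\frac{\sigma_a}{(h_a-h_b)^2}.
\]
By \eqref{ad1}, the vectors $(x_b)_b$ and $(x_a/h_a)_a$ have covariance matrices of norm at most $24$. Testing against unit vectors, we obtain
\[
\sum_b\big(\E[\chi w\alpha_ax_ax_b]\big)^2\le C\sigma_a\E[\chi\alpha_a^2],\qquad
\sum_a\frac{(\E[\chi w\alpha_bx_ax_b])^2}{h_a^2}\le C\sigma_b\E[\chi\alpha_b^2].
\]
Now use $h_a-h_b\ge h_a-1$ for the second terms in \eqref{off}, and $h_a-h_b\ge h_a(1-h_b)$ for the third. In each case the squares sum to at most $C\Phi(H)/t$. Altogether \eqref{drift} holds with $W=t\Phi(H)$. By \eqref{PhiH}, it then also holds with
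\[
W=t\Phi+\frac tn\sum_{i\in\mathcal J}\sum_{j>k}\min(\rho_i,\rho_j).
\]
Step 3 gives $\E\min(\rho_i,\rho_j)\le C\min(r_i,r_j)$. For $1<\lambda_i\le72$ and $\lambda_j<1$ we have $\min(r_i,r_j)\le Cr(\lambda_i,\lambda_j)$. Indeed, if $\lambda_j\le1/2$, then $r_j\le4\lambda_j\le C\lambda_j/\lambda_i$. Otherwise both eigenvalues have order one, and one of them is at distance at least $(\lambda_i-\lambda_j)/2$ from $1$. So \eqref{Gr} gives the last claim.
\end{proof}

\subsection{End of proof of Theorem \ref{ThmGen}}
By \eqref{bad}, Lemmas \ref{LemLow} and \ref{LemKey}, and Markov's inequality, there is an event $\mathcal E$ of probability at least $1-C/t$ on which the following hold: the conclusion of Lemma \ref{LemLow} is true, there is no bad jump at $\tau$, and $\bar H_1=H_\tau$ satisfies $\|Q-P\|_2^2\le t^2\Phi$ and both inequalities in \eqref{ad2} strictly.

On $\mathcal C\cap\mathcal E$, every $H_s$ satisfies \eqref{ad1}. For the first inequality, use $H_s\ge\Sigma/2$ if $s\le1/2$, and use Lemma \ref{LemLow} and $w_l\ge2/3$ otherwise. For the second, use $H_s\le\Sigma+2\hat\Sigma$. Hence $H_\tau$ is admissible. If $\tau<1$, then by right-continuity $H_s$ would remain admissible, without jumps, on an interval to the right of $\tau$. This contradicts the definition of $\tau$. So $\tau=1$ and $H_\tau=\hat\Sigma_f$. With \eqref{size}, the conclusion of the theorem holds on $\mathcal C\cap\mathcal E$. The event that it fails depends only on the data, and so is independent of $\mathcal C$. Its probability is therefore at most $\P(\mathcal E^c)/\P(\mathcal C)\le C/t$.

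Finally, let $p=\infty$. Project $X$ onto the span of $u_1,\dots,u_{p'}$ and keep $f$. For large $p'$, the assumptions hold with $2L$ in place of $L$. By Fatou's lemma, with probability at least $1-C/t$ the conclusion holds for infinitely many $p'$. The projected operators converge in norm to $\hat\Sigma_f$, and the bound on $\sum_jr(h_j)$ keeps their spectra at a fixed distance from $1$. So the conclusion passes to the limit.\qed

\section{Proofs of the propositions}\label{SecProp}
\subsection{Proof of Proposition \ref{PropGap}}
The idea is to open a gap by moving a few eigenvalues slightly, and to show that this has little effect.

\emph{Choice of $\omega$.} Let $(a,b)$ minimize $b-a+t\Phi_{a,b}$ over $0\le a\le k\le b$, and put $m=b-a$. The minimum is at most $t\Psi$, so $m\le t\Psi$ and $\Phi_{a,b}\le\Psi$. In particular $m<\min(k,p-k)$, hence $a\ge1$ and $b<p$. Call $j$ \emph{inner} if $a<j\le b$, and \emph{outer} otherwise. Put
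\[
S_+(x)=\sum_{i\le a}r(\lambda_i,x),\qquad S_-(x)=\sum_{j>b}r(\lambda_j,x).
\]
Comparing $(a,b)$ with $(a,b+1)$ and with $(a-1,b)$ gives $S_+(\lambda_{b+1})\le n/t$ and $S_-(\lambda_a)\le n/t$.

By continuity there is a $\mu\in(\lambda_{b+1},\lambda_a)$ with $S_+(\mu)=S_-(\mu)$. We claim that this common value is at most $8n/t$. If $\mu\le\min(2\lambda_{b+1},\sqrt{\lambda_a\lambda_{b+1}})$, then $S_+(\mu)\le8S_+(\lambda_{b+1})$. Symmetrically, if $\mu\ge\max(\lambda_a/2,\sqrt{\lambda_a\lambda_{b+1}})$, then $S_-(\mu)\le8S_-(\lambda_a)$. In the remaining case $2\lambda_{b+1}\le\mu\le\lambda_a/2$, and
\[
S_+(\mu)S_-(\mu)\le16\sum_{i\le a}\sum_{j>b}\frac{\lambda_j}{\lambda_i}\le16n\Psi\le16n^2/t^2.
\]

Put $y=(tm/n)^{1/2}$ and $\omega=\mu(1+\mathrm iy)$. Since $tm\le t^2\Psi\le k$, we have $y\le1/4$. We now scale so that $\mu=1$. For outer $j$, $|\nu_j|\le\lambda_j/|\lambda_j-1|$, which gives $|\nu_j|+|\nu_j|^2\le C(\mathbf 1\{j\le a\}+r(\lambda_j))$. For inner $j$, $|\nu_j|\le3/y$. If there are inner indices, then $m/y^2=n/t$. This proves \eqref{nu}.

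\emph{Opening a gap.} For the second property we may assume that $t$ is large. Let $k'$ be the number of eigenvalues above $1$, so that $a\le k'\le b\le2k$. For inner $j$, put $\lambda_j'=\max(\lambda_j,1+y)$ if $j\le k'$ and $\lambda_j'=\min(\lambda_j,1-y)$ if $j>k'$. For outer $j$, put $\lambda_j'=\lambda_j$. Let $D=\sum_j(\lambda_j'/\lambda_j)^{1/2}u_j\otimes u_j$. Then $DX$ has eigenvalues $\lambda_j'$ and the same coefficients $\eta_j$. The operators $D^{\pm1}-I$ have rank at most $m$ and norm at most $y$. By the monotonicity of $r$,
\[
\sum_jr(\lambda_j')\le\frac{18n}t,\qquad
\frac1n\sum_{i\le k'}\sum_{j>k'}r(\lambda_i',\lambda_j')\le\Phi_{a,b}+\frac mn\sum_jr(\lambda_j')\le19\Psi .
\]

Let $q'$ be the form $q_\mu$ for $DX$. Then $q'-\Re q_\omega=n^{-1}\sum_j\delta_j\eta_j^2$, where $\delta_j=\lambda_j'/(\lambda_j'-1)-\Re\nu_j$. For inner $j$, $|\delta_j|\le5/y$. For outer $j$, we have $|\delta_j|\le y\lambda_j/(|\lambda_j-1||\lambda_j-\omega|)$, so $|\delta_j|\le yr(\lambda_j)$ and $\delta_j^2\le2r(\lambda_j)$. Hence $\sum_j|\delta_j|\le21yn/t$ and $\sum_j\delta_j^2\le57n/t$.

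Let $g$ be $q'-\Re q_\omega$ truncated to $[-y,y]$, and put $f'=f+g$. Then $|f'|\le1/2$, and for $t\ge21K$ assumption \eqref{T} gives $\|f'-q'\|_{L^2}\le C/\sqrt n$. After reordering the $\lambda_j'$, Theorem \ref{ThmGen} applies to $(DX,f')$ with $k'$ and $t/18$. Let $H'$ be the corresponding weighted covariance operator, $h_j'$ its eigenvalues, and $Q'$ its spectral projection for $(1,\infty)$. Since $|k-k'|\le m\le t\Psi$, with probability at least $1-C/t$ we have
\begin{equation}\label{prime}
\sum_jr(h_j')\le Cn/t,\qquad\|Q'-P\|_2^2\le Ct^2\Psi .
\end{equation}

\emph{Comparison.} Write $H=\hat\Sigma_f=ZZ^*$, where $Z:\mathbb R^n\to\HH$ has columns $X_l/\sqrt{n(1-f_l)}$. Then $H'=Z'Z'^*$ with $Z'=DZR$, where $R$ is diagonal with entries $\sqrt{(1-f_l)/(1-f_l')}$. We have $\|R^{-1}-R\|_\infty\le2y$ and
\[
H-H'=(I-D)H+H'(D^{-1}-I)+Z'(R^{-1}-R)Z^*.
\]
By polar decomposition, this has the form $E_1H+H'E_2+H'^{1/2}E_3H^{1/2}$. All $E_i$ have norm at most $2y$, and $E_1,E_2$ have rank at most $m$.

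Let $e$ and $e'$ run through orthonormal eigenbases of $H$ and $H'$, with eigenvalues $h$ and $h'$. Suppose that exactly one of $h,h'$ exceeds $1$. Then $r(h,h')\le r(h')$, and $\max(h,h')/|h-h'|\le1+\sqrt{r(h')}$. Therefore
\[
|\langle e',e\rangle|\le\sum_{i=1}^2|\langle e',E_ie\rangle|+\sqrt{r(h')}\sum_{i=1}^3|\langle e',E_ie\rangle|.
\]
Let $Q$ be the spectral projection of $H$ for $(1,\infty)$. Squaring and summing over all such pairs, we get on the event \eqref{prime}
\[
\|Q-Q'\|_2^2\le Cy^2(m+n/t)\le Cm\le Ct\Psi .
\]
Finally, the ranges of $Q$ and $\Pi_k(H)$ are nested. So $\|\Pi_k(H)-Q\|_2^2=|k-\tr Q|\le\|Q-P\|_2^2$, and the triangle inequality completes the proof.\qed

\subsection{Proof of Proposition \ref{PropEst}}
We first construct one good balanced vector, using the unknown $\Sigma$. We then show that all balanced vectors give nearly the same $\hat q$. We work in the complexification of $\HH$, and $^{\top}$ denotes transposition without conjugation. For an operator $V$ with columns $V^{(m)}$, put $|V|=(\sum_m\|V^{(m)}\|^4)^{1/4}$. The entrywise $\ell^4$-norm is written $\|\cdot\|_4$.

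\emph{Construction.} Let $\mathbf Y_l$ have columns $Y_1/\sqrt n,\dots,Y_l/\sqrt n$. We choose $v_1,v_2,\dots$ recursively, and write
\[
\begin{pmatrix}(1-l/n)\Sigma-\omega&\mathbf Y_l\\\mathbf Y_l^{\top}&-\diag(v_1,\dots,v_l)\end{pmatrix}^{-1}
=\begin{pmatrix}G_l&F_l\\F_l^{\top}&-N_l\end{pmatrix}.
\]
Put $M_l=\Sigma^{1/2}G_l\Sigma^{1/2}$, $V_l=\Sigma^{1/2}F_l$ and $q^{(l)}=X^{\top}G_lX/n$. Then $\|M_0\|_2^2=\theta n$ and $q^{(0)}=q_\omega$. By the Schur complement formula, $N_n$ is the matrix $N$ belonging to $v$, and $q^{(n)}=\hat q(X)$.

Let $\tau$ be the first $l$ with $\|M_l\|_2^2>n$ or $|V_l|^4>n$, and let $\tau=n$ if there is no such $l\le n$. Fix $l<\tau$ and drop the index $l$. The operator $S=(I-M/n)^{-1}$ has norm at most $2$. Let $\eta_*$ be the coefficient vector of $Y_{l+1}$, and set
\[
\xi=S\eta_*,\qquad Z=(S-\xi\xi^{\top})/n,\qquad v_{l+1}=1-\eta_*^{\top}MS\eta_*/n .
\]
Below, $\xi$ occurs only under Hilbert--Schmidt operators, so all expressions make sense for $p=\infty$.

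To pass from $l$ to $l+1$, subtract $\Sigma/n$ from the upper left block using the Woodbury formula, and then add a row and a column. By the choice of $v_{l+1}$, the Schur complement of the new corner is $-1$. So the new inverse exists, and
\begin{gather*}
M_{l+1}=M+MZM,\qquad V_{l+1}=\big(V+MZV,\ M\xi/\sqrt n\big),\\
N_{l+1}=\begin{pmatrix}N-V^{\top}ZV&-V^{\top}\xi/\sqrt n\\-\xi^{\top}V/\sqrt n&1\end{pmatrix}.
\end{gather*}
With $\E_l$ denoting expectation given $Y_1,\dots,Y_l$, we have $\E_lZ=-S^2M/n^2$. Its norm is at most $4n^{-3/2}$.

Hilbert spaces, $\ell^4$ and $\ell^4(\ell^2)$ are $2$-uniformly smooth, and hence have martingale type $2$ \cite[Chapter 10]{Pis}. This means that $\E\|\sum_ld_l\|^2\le C\sum_l\E\|d_l\|^2$ for martingale differences. For any $n$ adapted increments it follows that
\begin{equation}\label{type}
\E\Big\|\sum_ld_l\Big\|^2\le C\sum_l\E[d_l],\qquad\text{where }[d_l]=\E_l\|d_l\|^2+n\|\E_ld_l\|^2 .
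\end{equation}
We pad matrices with zeros where necessary. By \eqref{four}, $\E_l\|M\xi\|^4\le C\|M\|_2^4$ and $\E_l\|V^{\top}\xi\|_4^4\le C|V|^4$. For $l<\tau$ this gives
\begin{align*}
[MZM]&\le C\|M\|_2^4/n^2&&\text{in the norm }\|\cdot\|_2,\\
[MZV]&\le C\|M\|_2^2|V|^2/n^2&&\text{in the norm }|\cdot|,\\
[V^{\top}ZV]&\le C|V|^4/n^2&&\text{in }\|\cdot\|_4\text{ and in the $\ell^2$-norm of the diagonal},\\
[q^{(l+1)}-q^{(l)}]&\le C\|M\|_2^4/n^4&&\text{in }L^2.
\end{align*}
The first line is at most $C\|M\|_2^2/n$. So \eqref{type} and Gronwall's inequality give $\E\|M_{l\wedge\tau}\|_2^2\le C\theta n$.

Next write $V_{l\wedge\tau}=V'+V''$, where $V'$ is the sum of the increments $MZV$, and $V''$ collects the new columns $M\xi/\sqrt n$. Then $\E|V'|^2\le C\theta\sqrt n$ by the second line, and $\E|V''|^4\le C\theta n$ directly. Hence
\[
\E\min(|V_{l\wedge\tau}|^4,n)\le8\sqrt n\,\E|V'|^2+8\,\E|V''|^4\le C\theta n.
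\]
So with probability at least $1-C\theta$ we have $\tau=n$ and $|V_n|^4\le n$.

By the third line, the sum of the increments $V^{\top}ZV$ up to $\tau$ has second moment at most $C\theta$ in both norms. The new entries of $N$ satisfy $\E\sum_{l<\tau}\|V^{\top}\xi\|_4^4/n^2\le C\theta$. By the fourth line, $\E\|q^{(\tau)}-q_\omega\|_{L^2}^2\le C\theta/n$. Markov's inequality now shows that, with probability at least $1-C\theta$,
\begin{equation}\label{oracle}
v\text{ is balanced},\qquad|V_n|^4\le n,\qquad\|\hat q(X)-q_\omega\|_{L^2}\le n^{-1/2}.
\end{equation}

\emph{Stability.} Assume \eqref{oracle}. Let $v'$ be any balanced vector, with matrix $N'$ and form $\hat q'$, and put $\delta=v'-v$. Then
\[
N-N'=N\diag(\delta)N'=N'\diag(\delta)N.
\]
On the diagonal this reads $N_{ll}-N'_{ll}=\sum_mN_{lm}N'_{ml}\delta_m$. The matrix $(N_{lm}N'_{ml})$ has diagonal entries of modulus at least $0.81$, and its off-diagonal part has Hilbert--Schmidt norm at most $1/4$. So $0.81\|\delta\|\le0.2+0.25\|\delta\|$, which gives $\|\delta\|\le1$.

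Let $z=(\langle X,Y_l\rangle/(n\omega))_{l\le n}$, $g=Nz$ and $g'=N'z$. Then $g'=g-N'\diag(\delta)g$. Treating the diagonal of $N'$ separately and applying H\"older's inequality to the rest gives $\|g'\|_4\le3\|g\|_4$. Therefore
\[
|\hat q'(X)-\hat q(X)|=\Big|\sum_l\delta_lg_lg_l'\Big|\le3\|g\|_4^2 .
\]
Finally, $F_n=-\mathbf Y_nN/\omega$, so $g=-V_n^{\top}\eta/\sqrt n$. By \eqref{four} and \eqref{oracle}, the expectation of $\|g\|_4^4$ over $X$ is at most $C|V_n|^4/n^2\le C/n$. Hence $\|\hat q'(X)-q_\omega\|_{L^2}\le C/\sqrt n$.\qed

\end{document}
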